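\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PRT}{\mathsf{PRT}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\upto}{{\upharpoonright}}

\title[Thresholds for the packed Ramsey's theorem]{Thresholds for the packed Ramsey's theorem\\ in computability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
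Erd\H os and Galvin showed that a finite coloring of $n$-element sets uses at most $2^{n-1}$ colors on some set which is, infinitely often, about as dense as finite Ramsey's theorem permits. Flood proved that this packed Ramsey's theorem is equivalent to $\ACA$ when $n\geq3$.

We find, for every $n$, the exact number of colors that must be allowed before the theorem stops implying $\ACA$. These numbers are $2,5,15,51,188,\dots$, the binomial transform of the Catalan numbers. For noncomputable colorings of pairs we find a threshold in the density: packed sets of logarithmic density can be made to compute any given set, and at lower densities three colors suffice to avoid any cone. We also address three questions of Flood. There need not be a $\Pi^0_n$ solution, however many colors are allowed. The hypothesis of Erd\H os and Galvin can be weakened by $2^{n-1}-1$ colors. Their order of growth is optimal for colorings with at least $2^{n-1}+3$ colors.
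\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\dots\}$, and $[X]^n$ is the collection of subsets of $X$ of size $n$. Every coloring has finitely many colors. A coloring $f$ of $[\N]^n$ \emph{uses} a color on $A$ if some member of $[A]^n$ has that color, and $A$ is \emph{homogeneous} if at most one color is used. The relation $w\rightarrow(m)^n_k$ means that every $k$-coloring of $[\{1,\dots,w\}]^n$ has a homogeneous set of size $m$. Logarithms are to base $2$, and $\log_j$ is the $j$-fold iterated logarithm.

The infinite form of Ramsey's theorem gives no control over the density of a homogeneous set. Erd\H os and Galvin recovered such control by allowing more than one color.

\begin{defn}
A set $A\subseteq\N$ is \emph{packed} for a function $\phi$ if there are infinitely many $w$ with $|A\cap\{1,\dots,w\}|\geq\phi(w)$. An \emph{order function} is a nondecreasing unbounded function from $\N$ to $\N$.
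\end{defn}

\begin{theorem}[Erd\H os and Galvin \cite{EG}]\label{thm.EG}
Suppose that $w\rightarrow(\phi(w))^n_{k+1}$ for all large $w$. Then every $k$-coloring of $[\N]^n$ uses at most $2^{n-1}$ colors on some set that is packed for $\phi$.
\end{theorem}

They also showed that $2^{n-1}$ cannot be lowered. We study what happens when it is raised.

\begin{statement}
$\PRT^n_{k,\ell}$ says that whenever $w\rightarrow(\phi(w))^n_{k+1}$ for all $w$, every $k$-coloring of $[\N]^n$ uses at most $\ell$ colors on some set that is packed for $\phi$.
\end{statement}

If $\phi$ does not tend to infinity, then a large finite homogeneous set is a solution. So we assume from now on that $\phi(w)\to\infty$.

Flood \cite{Flood} analyzed the case $\ell=2^{n-1}<k$. For $n\geq2$, he showed that computable instances have $\Delta^0_{n+1}$ solutions but need not have $\Sigma^0_n$ solutions. He proved that the statement is equivalent to $\ACA$ over $\RCA$ for $n\geq3$, and that it has $low_2$ solutions for $n=2$. (See \cite{Simpson} for the systems of reverse mathematics.) Among other things, he asked whether Jockusch's $\Pi^0_n$ bound for Ramsey's theorem \cite{J72} holds for packed sets, whether the hypothesis on $\phi$ can be relaxed, and whether $\phi$ can grow faster than the rate $\log_{n-1}w$ which that hypothesis imposes \cite[Questions 8.1, 8.6 and 8.7]{Flood}.

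For sets that are only required to be infinite, the effect of allowing more colors is well understood. Wang \cite{Wang} discovered that with enough colors, Ramsey's theorem loses all of its power to code sets. Dorais, Dzhafarov, Hirst, Mileti and Shafer \cite{DDHMS} showed that exponentially many colors are needed for this. The exact number is given by the Catalan numbers $d_m=\frac1{m+1}\binom{2m}{m}$.

\begin{theorem}[Cholak and Patey \cite{CP}]\label{thm.CP}
Let $m\geq1$, let $C\not\leq_T Z$, and let $g$ be any coloring of $[\N]^m$. There is an infinite set $H$ with $C\not\leq_T Z\oplus H$ on which $g$ uses at most $d_m$ colors. If $g\leq_T Z$, then $d_m$ can be replaced by $d_{m-1}$.
\end{theorem}

This theorem cannot be applied to a packed set, because an infinite subset of a packed set is usually not packed. The thresholds for packed sets turn out to be different. They are
\[
b_n=\sum_{m=1}^n\binom{n-1}{m-1}d_{m-1}
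\qquad\text{and}\qquad
a_n=\sum_{m=1}^n\binom{n-1}{m-1}d_{m},
\]
the first for computable colorings and the second for arbitrary ones.
\[
\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
2^{n-1}&2&4&8&16&32\\
b_n&2&5&15&51&188\\
a_n&3&10&36&137&543
\end{array}
\]
Our main result is the following.

\begin{theorem}\label{thm.main}
Let $n\geq2$ and $k>\ell\geq2^{n-1}$. Then $\PRT^n_{k,\ell}$ implies $\ACA$ over $\RCA$ if and only if $\ell<b_n$.
\end{theorem}

The contrast that Flood found between pairs and higher exponents thus comes from the fact that $b_2=2$, while $b_n>2^{n-1}$ for $n\geq3$.

\subsection{Outline}
Section \ref{sect.large} introduces large families of blocks. In Section \ref{sect.cone} we force with sequences of these families to obtain packed sets that avoid a cone. Section \ref{sect.phi} uses the same families to weaken the hypothesis of Theorem \ref{thm.EG}. Section \ref{sect.lower} contains the lower bounds. These are the optimality of $b_n$ and $a_n$, coding at logarithmic density, the failure of the $\Pi^0_n$ bound, and a limit on the growth of $\phi$. The results are collected in Section \ref{sect.summary}, and Section \ref{sect.questions} describes what remains open.

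\subsection{Building packed sets}
Call a nonempty finite set $Y$ a \emph{block} if $Y\subseteq\{1,\dots,w\}$ and $|Y|\geq\phi(w)$ for some $w$. (Unlike \cite{Flood}, we do not require a block to be homogeneous.) The union of an infinite sequence of blocks $Y_1<Y_2<\cdots$ is packed.

Suppose that an $n$-element subset $X$ of this union meets exactly the blocks $Y_{i_1}<\dots<Y_{i_m}$. Its \emph{partition type} is $(|X\cap Y_{i_1}|,\dots,|X\cap Y_{i_m}|)$, and its \emph{location} is $\{i_1,\dots,i_m\}$. There are $\binom{n-1}{m-1}$ types with $m$ parts, and $2^{n-1}$ types in all.

If the color of $X$ depends only on its type and location, we can apply Theorem \ref{thm.CP} to the locations, one type at a time. This discards whole blocks, so the set stays packed. The difficulty is to reach this situation without computing anything. The first block has to look uniform to all later tuples. The obvious way to arrange this is to make all later tuples behave alike, but that is an instance of Ramsey's theorem for exponent $n-1$, and it may code $\emptyset'$.

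We settle for a bounded number of behaviors. The bound in Theorem \ref{thm.CP} does not depend on the number of colors. We can therefore fix the bound first, and only then choose a supply of candidate blocks rich enough to cope with that many behaviors.

\section{Large families of blocks}\label{sect.large}

Fix $n\geq2$ and $q\geq1$. The notions in this section depend on both parameters. They are adapted from the largeness notions of \cite{EG} and \cite{Flood}, with two changes. We measure families of blocks rather than sets of tuples, and we quantify over the coloring of $n$-element sets rather than fixing it.

\subsection{Definitions and lemmas}
A \emph{fragment} is a nonempty subset of $\N$ with fewer than $n$ elements. If $\rho$ is a coloring of fragments and $|Y|\geq n$, we call $Y$ \emph{homogeneous for $\rho$} if $\rho$ is constant on $[Y]^j$ whenever $0<j<n$. The list of these $n-1$ constants is the \emph{profile} of $Y$.

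\begin{defn}
A \emph{family} is a finite collection $\W$ of finite sets, each of size at least $n$. A \emph{fragment of $\W$} is a fragment contained in a member of $\W$. We say that $\W$ is \emph{$p$-large} if for every $p$-coloring $\rho$ of fragments and every $q$-coloring $g$ of $[\N]^n$, some member of $\W$ is homogeneous for both $\rho$ and $g$.
\end{defn}

Only the colors of subsets of $\bigcup\W$ matter, so largeness is decidable. The first lemma uses the extra color in the same way as Erd\H os and Galvin.

\begin{lemma}\label{lemma.exist}
Suppose that $w\rightarrow(\phi(w))^n_{q+1}$ for infinitely many $w$. For all $m$ and $p$, there are infinitely many $w$ such that the $\phi(w)$-element subsets of $(m,w]$ form a $p$-large family.
\end{lemma}
\begin{proof}
By finite Ramsey's theorem, there is an $R\geq n$ such that for every $p$-coloring of fragments, every set of size $R$ has a homogeneous subset of size $n$. Take any $w$ with $\phi(w)\geq m+R$ and $w\rightarrow(\phi(w))^n_{q+1}$.

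Given $\rho$ and $g$, let $F(X)=g(X)$ if $X\subseteq(m,w]$ and $X$ is homogeneous for $\rho$, and let $F(X)=q+1$ otherwise. Let $Y\subseteq\{1,\dots,w\}$ be homogeneous for $F$, with $|Y|=\phi(w)$. By the choice of $R$, its color is not $q+1$. Hence $Y\subseteq(m,w]$, the set $Y$ is homogeneous for $g$, and every member of $[Y]^n$ is homogeneous for $\rho$.

Fix $0<j<n$. Two members of $[Y]^j$ that differ by the exchange of one element lie in a common member of $[Y]^n$, so they have the same color. Any two members of $[Y]^j$ are connected by such exchanges. Thus $Y$ is homogeneous for $\rho$.
\end{proof}

\begin{lemma}\label{lemma.partition}
Suppose that $\W$ is $a\cdot p^{a^{n-1}}$-large, and that $\rho$ is an $a$-coloring of the fragments of $\W$. Then $\W$ has a $p$-large subfamily in which fragments of the same size have the same color.
\end{lemma}
\begin{proof}
Extend $\rho$ to all fragments. For each of the $a^{n-1}$ possible profiles $v$, let $\W_v$ consist of the members of $\W$ that are homogeneous for $\rho$ with profile $v$. Suppose that no $\W_v$ is $p$-large, and let $\rho_v,g_v$ witness this.

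Let $\rho^*$ be the product of $\rho$ and all the $\rho_v$. For $X\in[\N]^n$, let $g(X)=g_v(X)$ if $X$ is homogeneous for $\rho$ with profile $v$, and let $g(X)=1$ if $X$ is not homogeneous for $\rho$. Some $Y\in\W$ is homogeneous for $\rho^*$ and $g$. Then $Y\in\W_v$ for some $v$, and $g$ agrees with $g_v$ on $[Y]^n$. So $Y$ is homogeneous for $\rho_v$ and $g_v$, a contradiction.
\end{proof}

\subsection{Systems}
We consider finite and infinite sequences $(\W_1,\W_2,\dots)$ of nonempty families, always with $\max\bigcup\W_i<\min\bigcup\W_{i+1}$.

\begin{defn}
A \emph{system} is an infinite sequence whose $i$th term is $i$-large for each $i$. A \emph{stem} is a finite sequence with the same property. One sequence \emph{refines} another if its terms are subfamilies of distinct terms of the other.
\end{defn}

Refinement is transitive, and an infinite subsequence of a system is a system. Under the hypothesis of Lemma \ref{lemma.exist}, a search produces a $\phi$-computable \emph{system of blocks}, that is, a system whose families consist of blocks.

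\begin{defn}
A \emph{chain} of a sequence $(\W_i)$ is a tuple $(V_1,\dots,V_j)$ in which each $V_t$ is a fragment of some $\W_{i_t}$, with $i_1<\dots<i_j$. Chains are nonempty unless we say otherwise. Two chains are \emph{neighbors at $\W_i$} if one is obtained from the other by replacing a fragment of $\W_i$ with a fragment of $\W_i$ of the same size.

A coloring of the chains of length at most $m$ is \emph{flat at $\W_i$} if it gives neighbors at $\W_i$ the same color. It is \emph{flat} on the sequence if it is flat at every term.
\end{defn}

A coloring is flat exactly when the color of a chain depends only on the indices $i_t$ and the sizes $|V_t|$. Flatness is inherited by refinements.

\section{A cone avoiding proof of $\PRT^n_{k,b_n}$}\label{sect.cone}

We keep $n$ and $q$ fixed. Most of this section is devoted to the next theorem, which says that flatness can always be achieved without coding.

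\begin{theorem}\label{thm.flat}
Let $C\not\leq_T Z$, let $\Sy$ be a $Z$-computable system, and let $c$ be any coloring of the chains of $\Sy$ of length at most $m$. There is a system $\T$ refining $\Sy$ such that $c$ is flat on $\T$ and $C\not\leq_T Z\oplus\T$.
\end{theorem}

Flatness is a relative of the groupings of Patey and Yokoyama \cite{PY}. The forcing below uses the compactness method of Seetapun \cite{SS}, in the form given by Dzhafarov and Jockusch \cite{DJ}. The alternation between computable and arbitrary colorings follows Wang \cite{Wang}.

\subsection{The proof strategy}
Write $F_m$ for Theorem \ref{thm.flat} with a given $m$, and $F_m^-$ for its restriction to colorings $c\leq_T Z$. Both statements quantify over all $Z$, $C$ and $\Sy$. The statement $F_0$ is vacuous. For $m\geq1$ we prove two implications:
\begin{itemize}
\item (the \emph{computable case}) $F_{m-1}$ implies $F_m^-$;
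\item (the \emph{general case}) $F_{m-1}$ and $F_m^-$ together imply $F_m$.
\end{itemize}
One argument covers both. Put $m'=m-1$ in the computable case and $m'=m$ in the general case. In either case we may use $F_{m-1}$ and $F^-_{m'}$.

The hypothesis $F_{m-1}$ enters through the following lemma. Let
\[
B=\sum_{j=1}^{m-1}(n-1)^j d_j .
\]

\begin{lemma}\label{lemma.bounded}
Let $C\not\leq_T X$, let $\R$ be an $X$-computable system, and let $\gamma$ be any coloring of its chains of length at most $m-1$. There is a system $\R'$ refining $\R$, with $C\not\leq_T X\oplus\R'$, on whose chains $\gamma$ takes at most $B$ values.
\end{lemma}
\begin{proof}
Use $F_{m-1}$ to pass to a refinement $\R_0$ on which $\gamma$ is flat, with $C\not\leq_T X\oplus\R_0$. For each $1\leq j<m$, each of the $(n-1)^j$ lists of fragment sizes now induces a coloring of $j$-element sets of indices. Apply Theorem \ref{thm.CP} to these colorings in turn, each time relative to $X\oplus\R_0$ and the sets already obtained. Let $\R'$ be the subsequence of $\R_0$ that remains.
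\end{proof}

\subsection{Building a flat system}
Fix $Z$, $C$, $\Sy$ and $c$, and suppose that $c$ has $k$ colors.

\begin{defn}[Conditions]
A \emph{condition} is a pair $(\sigma,\R)$, consisting of a stem and a system, such that
\begin{enumerate}
\item $\sigma\cat\R$ refines $\Sy$,
\item on the sequence $\sigma\cat\R$, the coloring $c$ is flat at every term of $\sigma$, and
\item $C\not\leq_T Z\oplus\R$.
\end{enumerate}
A condition \emph{extends} $(\sigma,\R)$ if it has the form $(\sigma\cat\tau,\R')$, where $\tau\cat\R'$ refines $\R$.
\end{defn}

Fix a condition $(\sigma,\R)$, and write $\R\upto N$ for the first $N$ terms of $\R$. Let $u$ be the number of chains of $\sigma$, including the empty chain, and put
\[
K=(k+1)^{u(B+1)}.
\]

\begin{defn}[Tests]
A \emph{test} on $\R$, or on $\R\upto N$, is a $K$-coloring of its chains of length at most $m'$. A \emph{candidate} is a finite sequence $\tau$ refining $\R$ such that $\sigma\cat\tau$ is a stem. A candidate $\tau$ \emph{passes} a test $\rho$ if $\rho$ is flat on $\tau$ and, in the computable case, $c$ is also flat on $\tau$.
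\end{defn}

In both cases, $Z\oplus\R$ can decide whether a given candidate passes a given finite test. The point of the next lemma is that $K$ does not depend on $N$.

\begin{lemma}[The true test]\label{lemma.true}
For every $N$, there are a test $\rho$ on $\R\upto N$ and a system $\R'$ with the following property. If a candidate $\tau$ refines $\R\upto N$ and passes $\rho$, then $(\sigma\cat\tau,\R')$ is a condition extending $(\sigma,\R)$.
\end{lemma}
\begin{proof}
Extend $c$ by giving one new color to all chains of length greater than $m$. Let $\R_0$ be $\R$ with its first $N$ terms removed. For each possibly empty chain $V$ of $\R_0$, define
\[
c_V(U,W)=c(U\cat W\cat V),
\]
where $U$ ranges over the possibly empty chains of $\sigma$, and $W$ ranges over the chains of $\R\upto N$. There are finitely many such functions, so $V\mapsto c_V$ is a coloring.

By Lemma \ref{lemma.bounded}, there is a system $\R'$ refining $\R_0$, with $C\not\leq_T Z\oplus\R\oplus\R'$, whose chains $V$ of length at most $m-1$ produce at most $B$ functions $c_V$. Let $\Gamma$ consist of these functions together with $c_\emptyset$. For each chain $W$ of $\R\upto N$ of length at most $m'$, let $\rho(W)$ be the list of all values $\gamma(U,W)$, where $\gamma\in\Gamma$ and $U$ is a possibly empty chain of $\sigma$. There are at most $K$ such lists, so $\rho$ is a test.

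Suppose that a candidate $\tau$ refines $\R\upto N$ and passes $\rho$. Then $\tau\cat\R'$ refines $\R$, so flatness at the terms of $\sigma$ is inherited. It remains to check flatness at the terms of $\tau$. Two neighbors at such a term, of length at most $m$, have the form
\[
U\cat W\cat V\quad\text{and}\quad U\cat W'\cat V .
\]
Here $W$ and $W'$ are neighbors in $\tau$, while $U$ and $V$ are possibly empty chains of $\sigma$ and $\R'$. The length of $V$ is at most $m-1$, so $c_V\in\Gamma$. If $W$ has length at most $m'$, then $\rho(W)=\rho(W')$, and hence $c_V(U,W)=c_V(U,W')$. Otherwise we are in the computable case, $W$ has length $m$, and $U$ and $V$ are empty. Then the colors agree because $c$ is flat on $\tau$.
\end{proof}

\begin{lemma}[Adding one term]\label{lemma.add}
The condition $(\sigma,\R)$ has an extension with a longer stem.
\end{lemma}
\begin{proof}
Let $a=Kk$, let $p=|\sigma|+1$, and let $N=a\cdot p^{a^{n-1}}$. Take $\rho$ and $\R'$ from Lemma \ref{lemma.true}. The $N$th term of $\R$ is $N$-large. Regard its fragments as chains of length one, and color them by the product of $c$ and $\rho$ (by $c$ alone if $m'=0$). Lemma \ref{lemma.partition} gives a $p$-large subfamily on which this coloring depends only on size. This subfamily is a candidate of length one that passes $\rho$.
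\end{proof}

We treat a sequence of families as an oracle by listing codes for its terms. A computation with a stem as oracle converges only if it asks about no terms beyond the stem.

\begin{lemma}[Diagonalizing]\label{lemma.diag}
For each Turing functional $\Phi$, there are a number $x$ and an extension of $(\sigma,\R)$ such that no further extension $(\sigma^*,\R^*)$ has $\Phi^{Z\oplus\sigma^*}(x){\downarrow}=C(x)$.
\end{lemma}
\begin{proof}
For $v\in\{0,1\}$, let $Q(x,v)$ say that there is an $N$ such that every test on $\R\upto N$ is passed by some candidate $\tau$ refining $\R\upto N$ with $\Phi^{Z\oplus(\sigma\cat\tau)}(x){\downarrow}=v$. This relation is computably enumerable in $Z\oplus\R$. Since $C\not\leq_T Z\oplus\R$, it is not the graph of the characteristic function of $C$. This leaves two cases.

\emph{Case 1: $Q(x,1-C(x))$ holds for some $x$.} Apply Lemma \ref{lemma.true} to a witnessing $N$, obtaining $\rho$ and $\R'$. Some candidate $\tau$ refining $\R\upto N$ passes $\rho$ and gives the output $1-C(x)$. Then $(\sigma\cat\tau,\R')$ is the required extension.

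\emph{Case 2: $Q(x,C(x))$ fails for some $x$.} Consider the tests on $\R$ that are not passed by any candidate $\tau$ with $\Phi^{Z\oplus(\sigma\cat\tau)}(x){\downarrow}=C(x)$. They form a $\Pi^0_1$ class of $K$-valued functions relative to $Z\oplus\R$, and by compactness this class is nonempty. The cone avoidance basis theorem \cite{JS} gives a member $\rho$ with $C\not\leq_T Z\oplus\R\oplus\rho$.

Apply $F^-_{m'}$ relative to $Z\oplus\R\oplus\rho$. This gives a system $\R'$ refining $\R$ on which $\rho$ is flat, with $C\not\leq_T Z\oplus\R'$. Then $(\sigma,\R')$ extends $(\sigma,\R)$. If $(\sigma\cat\tau,\R^*)$ is a further extension, then $\rho$ and $c$ are both flat on $\tau$, so $\tau$ is a candidate that passes $\rho$. By the choice of $\rho$, it does not give the output $C(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
Start with the condition $(\emptyset,\Sy)$, and apply Lemmas \ref{lemma.add} and \ref{lemma.diag} alternately, running through all functionals. The union $\T$ of the stems is a system refining $\Sy$. Any two neighbors in $\T$ lie in one stem, so $c$ is flat on $\T$. A convergent computation from $Z\oplus\T$ uses only a stem, so no functional computes $C$ from $Z\oplus\T$. This proves both implications, and the theorem follows by induction on $m$.
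\end{proof}

\subsection{Obtaining the packed set}

\begin{theorem}\label{thm.cone}
Let $n\geq2$ and $C\not\leq_T Z$. Let $\phi\leq_T Z$ satisfy $w\rightarrow(\phi(w))^n_{k+1}$ for infinitely many $w$, and let $f\leq_T Z$ be a $k$-coloring of $[\N]^n$. There is a packed set $A$ with $C\not\leq_T Z\oplus A$ on which $f$ uses at most $b_n$ colors.
\end{theorem}
\begin{proof}
Take $q=k$, and use Lemma \ref{lemma.exist} to find a $Z$-computable system of blocks. On chains of length at most $n$, define
\begin{equation}\label{eq.c}
c(V_1,\dots,V_j)=
\begin{cases}
f(V_1\cup\dots\cup V_j)&\text{if }|V_1|+\dots+|V_j|=n,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Let $\T$ be given by Theorem \ref{thm.flat}. Each term of $\T$ is $1$-large, so we can let $Y_i$ be the first member of the $i$th term that is homogeneous for $f$.

The color of an $n$-element subset of $\bigcup_iY_i$ depends only on its type and location. This follows from homogeneity for the type $(n)$, and from flatness for every other type. Thus each type with $m$ parts induces a $Z\oplus\T$-computable coloring of $[\N]^m$. Apply Theorem \ref{thm.CP} to these colorings one after another. We obtain an infinite set $H$, with $C\not\leq_T Z\oplus\T\oplus H$, on which each type with $m$ parts uses at most $d_{m-1}$ colors. Let $A=\bigcup_{i\in H}Y_i$.
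\end{proof}

\begin{corollary}\label{cor.model}
There is an $\omega$-model of $\RCA$ that satisfies $\PRT^n_{k,b_n}$ for all $n\geq2$ and all $k$, and that does not contain $\emptyset'$.
\end{corollary}
\begin{proof}
Using Theorem \ref{thm.cone}, build sets $Z_1\leq_T Z_2\leq_T\cdots$, none computing $\emptyset'$, so that every instance computable from some $Z_i$ has a solution computable from some $Z_j$. Take the Turing ideal that they generate.
\end{proof}

When $f$ is not computable, the choice of the blocks $Y_i$ can itself carry information, as Theorem \ref{thm.code} will show. This does not happen when $\phi$ is smaller. Call $\phi$ \emph{slow for $n$} if for every $q$ there are infinitely many $w$ with $w\rightarrow(\phi(w))^n_q$.

\begin{theorem}\label{thm.strong}
Let $n\geq2$ and $C\not\leq_T Z$, and let $\phi\leq_T Z$ be slow for $n$. Every coloring $f$ of $[\N]^n$ uses at most $a_n$ colors on some packed set $A$ with $C\not\leq_T Z\oplus A$.
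\end{theorem}
\begin{proof}
We use the parameters $(n+1,1)$ in place of $(n,q)$, so that $n$-element sets are fragments. Suppose that the members of a family have more than $n$ elements. If the family is $p$-large for the parameters $(n,p)$, then it is $p$-large for $(n+1,1)$. Since $\phi$ is slow, Lemma \ref{lemma.exist} therefore gives a $Z$-computable system of blocks for $(n+1,1)$.

Apply Theorem \ref{thm.flat} to the coloring \eqref{eq.c}, and let $Y_i$ be the first member of the $i$th term of $\T$. Flatness now covers all types, including $(n)$. Conclude as in Theorem \ref{thm.cone}, using the bound $d_m$ for arbitrary colorings.
\end{proof}

\section{Weakening the hypothesis on $\phi$}\label{sect.phi}

The colors that appear between blocks can be reused inside blocks at no cost. To exploit this, we must know those colors before choosing the blocks. This is why our notion of largeness quantifies over all colorings $g$.

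\begin{theorem}\label{thm.phi}
Let $n\geq2$ and $k>2^{n-1}$, and put $q=k-2^{n-1}+1$. Suppose that $w\rightarrow(\phi(w))^n_{q+1}$ for infinitely many $w$. Then every $k$-coloring $f$ of $[\N]^n$ uses at most $2^{n-1}$ colors on some packed set.

When $n=2$, it is enough to assume that for every $p$ there are infinitely many $w$ with $\lfloor w/p\rfloor\rightarrow(\phi(w))^2_{q}$.
\end{theorem}
\begin{proof}
Under the first hypothesis, Lemma \ref{lemma.exist} gives a system of blocks for $(n,q)$. Under the second, fragments are single points. If $w\geq2m$, then every $p$-coloring of $(m,w]$ has a class of size at least $w/(2p)$. So the conclusion of Lemma \ref{lemma.exist} still holds, and again there is a system of blocks.

Apply Theorem \ref{thm.flat} to the coloring \eqref{eq.c}, with any $Z$ that computes the system and with $C=Z'$. By Ramsey's theorem, pass to a subsequence of $\T$ on which each of the $2^{n-1}-1$ types other than $(n)$ has a single color. Let $E$ be a set of exactly $2^{n-1}-1$ colors that includes these.

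There are $q$ colors outside $E$. Fix one of them, $c_0$, and let $g(X)=c_0$ if $f(X)\in E$ and $g(X)=f(X)$ otherwise. Every remaining term has a member that is homogeneous for $g$, and infinitely many of these members have the same color $c_1$. Their union is packed, and $f$ uses only colors from $E\cup\{c_1\}$ on it.
\end{proof}

This answers \cite[Question 8.6]{Flood}. Indeed, let $\phi(w)$ be the largest $m$ with $w\rightarrow(m)^n_{q+1}$. For $m>n$, let $w$ be least with $\phi(w)\geq m$. Take a $(q+1)$-coloring on $w-1$ points that has no homogeneous set of size $m$. Add a point, and give a new color to the sets that contain it. There is still no homogeneous set of size $m$. Since $q+2\leq k+1$, we get $w\not\rightarrow(\phi(w))^n_{k+1}$ for infinitely many $w$, although Theorem \ref{thm.phi} applies to $\phi$.

\section{Lower bounds and reversals}\label{sect.lower}

We start with a version of an observation from \cite{EG}; see also \cite[Section 6]{Flood}. Given an order function $\phi$, compute $0=w_1<w_2<\cdots$ with $\phi(w_i)\geq i^2$ for $i\geq2$, and put $I_i=(w_i,w_{i+1}]$. In this section, types and locations are taken with respect to these intervals.

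\begin{lemma}[$\RCA$]\label{lemma.intervals}
If $A$ is packed for $\phi$, then for each $r$ there are infinitely many $i$ with $|A\cap I_i|\geq r$.
\end{lemma}
\begin{proof}
Suppose that $|A\cap I_i|<r$ for all $i\geq j$. If $i$ is large and $w\in I_i$, then $|A\cap\{1,\dots,w\}|\leq w_j+ri<i^2\leq\phi(w)$.
\end{proof}

\subsection{Coding the halting problem}
The next lemma is the Catalan lower bound of Cholak and Patey \cite{CP}. We phrase it in terms of binary trees, and give a proof that goes through in $\RCA$.

Fix an injection $e:\N\to\N$. For $x<y$, let $\delta(x,y)=\min\{e(t):x\leq t<y\}$. For a finite set $X$ with at least two elements, let $\delta(X)=\delta(\min X,\max X)$. For a singleton $X$, let $\delta(X)=\infty$.

The \emph{shape} of $\{x_1<\dots<x_m\}$ is a binary tree with $m$ ordered leaves. If $m=1$, it is a single leaf. Otherwise, take the unique $j$ that minimizes $\delta(x_j,x_{j+1})$. The left subtree is the shape of $\{x_1,\dots,x_j\}$, and the right subtree is the shape of $\{x_{j+1},\dots,x_m\}$. There are $d_{m-1}$ binary trees with $m$ leaves.

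\begin{lemma}\label{lemma.shapes}
For each binary tree $S$, the following is provable in $\RCA$. If the range of $e$ does not exist, then every infinite set $H$ has a subset of shape $S$.
\end{lemma}
\begin{proof}
We use external induction on $S$. The case of a leaf is trivial, so let $S$ have subtrees $L$ and $R$. Note that $\RCA$ proves that $e(t)\to\infty$.

We claim that there are a set $X\subseteq H$ of shape $L$ and a number $t\geq\max X$ with $e(t)<\delta(X)$. This is clear if $L$ is a leaf. Suppose that $L$ is not a leaf and that the claim fails. Given $y$, the induction hypothesis applied to a tail of $H$ shows that some $X\subseteq H$ of shape $L$ has $\delta(X)>y$. Search for one. Then $e(t)>y$ for all $t\geq\max X$, so $y$ is in the range of $e$ exactly when $e(t)=y$ for some $t<\max X$. Thus the range exists by $\Delta^0_1$ comprehension, a contradiction.

Take $X$ and $t$ as in the claim. Choose $s>t$ such that $e(t')>e(t)$ for all $t'\geq s$, and choose $X'\subseteq H\cap[s,\infty)$ of shape $R$. Then $\delta(\max X,\min X')\leq e(t)$, and $e(t)$ is less than both $\delta(X)$ and $\delta(X')$. Hence $X\cup X'$ has shape $S$.
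\end{proof}

\begin{theorem}\label{thm.reversal}
If $n\geq3$, $\ell<b_n$ and $k>\ell$, then $\PRT^n_{k,\ell}$ implies $\ACA$ over $\RCA$.
\end{theorem}
\begin{proof}
It suffices to show that every injection $e$ has a range \cite[Lemma III.1.3]{Simpson}. Suppose that $e$ does not. Let $\phi(w)$ be the largest $m$ with $w\rightarrow(m)^n_{k+1}$. This is an order function by finite Ramsey's theorem.

For $X\in[\N]^n$, let $f_0(X)$ be the pair consisting of the type of $X$ and the shape of its location. There are $b_n$ possible pairs. If $A$ is packed, then $H=\{i:|A\cap I_i|\geq n\}$ is infinite by Lemma \ref{lemma.intervals}. By Lemma \ref{lemma.shapes}, $H$ has subsets of every shape with at most $n$ leaves. Each $m$-element subset of $H$ is the location of subsets of $A$ of every type with $m$ parts. So $f_0$ uses all $b_n$ colors on $A$.

Compose $f_0$ with a surjection onto $\{1,\dots,\ell+1\}$. The resulting coloring uses $\ell+1$ colors on every packed set, contrary to $\PRT^n_{k,\ell}$.
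\end{proof}

\begin{theorem}\label{thm.an}
For each $n\geq2$ and each computable order function $\phi$, there is a $\Delta^0_2$ coloring of $[\N]^n$ that uses $a_n$ colors on every packed set $A\not\geq_T\emptyset'$.
\end{theorem}
\begin{proof}
Let $e$ be a computable injection with range $\emptyset'$. Extend the definition of shape to sets whose last element is $\infty$, by putting $\delta(x,\infty)=\min\{e(t):t\geq x\}$. If $H$ is infinite and $H\not\geq_T\emptyset'$, then every binary tree is the shape of a subset of $H\cup\{\infty\}$ that contains $\infty$. To see this, repeat the induction of Lemma \ref{lemma.shapes}, keeping $X\subseteq H$ and requiring that $\infty\in X'$.

Now color a set with location $J$ by its type together with the shape of $J\cup\{\infty\}$. There are $a_n$ colors, and as in Theorem \ref{thm.reversal}, all of them are used on $A$.
\end{proof}

\subsection{Coding at logarithmic density}
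For pairs, the hypothesis of slowness in Theorem \ref{thm.strong} is necessary. The proof uses list decoding, an idea which Bienvenu, Day and H\"olzl \cite{BDH} applied to sets of positive density.

\begin{theorem}\label{thm.code}
Suppose that $\liminf_w\phi(w)/\log w>0$. For each $k\geq2$ and each set $C$, there is a $k$-coloring of $[\N]^2$ that uses all $k$ colors on every packed set $A\not\geq_T C$.
\end{theorem}
\begin{proof}
Fix a rational $\varepsilon>0$ with $\phi(w)\geq\varepsilon\log w$ for large $w$. Let $J_i=(2^{2^i},2^{2^{i+1}}]$ and $m_i=\lceil\varepsilon2^i/4\rceil$. Every packed set $A$ has $|A\cap J_i|\geq m_i$ for infinitely many $i$. Otherwise, for large $i$ and $w\in J_i$, we would have
\[
|A\cap\{1,\dots,w\}|\leq O(1)+\varepsilon2^i/2<\varepsilon2^i\leq\phi(w).
\]

Fix an integer $L$ with $L\log\frac{k}{k-1}>16/\varepsilon$. For each binary string $\sigma$ of length $i$, choose a $k$-coloring $g_\sigma$ of $[J_i]^2$ independently and uniformly at random. Consider the event that for some $m_i$-element subset of $J_i$, there are $L$ different strings $\sigma$ for which $g_\sigma$ omits a color on that subset. Its probability is at most
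\[
2^{2^{i+1}m_i}\cdot2^{iL}\cdot k^L\cdot(1-1/k)^{L\binom{m_i}{2}}.
\]
Since $2^{i+1}\leq8m_i/\varepsilon$ and $i=O(\log m_i)$, this tends to $0$. So for all large $i$ there are colorings $g_\sigma$ for which the event fails. We find them computably, by exhaustive search.

For these $i$, let $f$ agree with $g_{C\upto i}$ on $[J_i]^2$. Give all other pairs the color $1$. Suppose that $A$ is packed and that $f$ omits a color on $A$. For each large $i$ with $|A\cap J_i|\geq m_i$, let $P_i$ be the set of $\sigma$ of length $i$ such that $g_\sigma$ omits a color on $A\cap J_i$. Then $|P_i|<L$ and $C\upto i\in P_i$. The sets $X$ with $X\upto i\in P_i$ for all such $i$ form a $\Pi^0_1$ class relative to $A$. This class contains $C$ and has fewer than $L$ members. Thus $C$ is isolated in it, and $C\leq_T A$.
\end{proof}

\subsection{No $\Pi^0_n$ solutions}
Jockusch \cite{J72} proved that every computable coloring of $[\N]^n$ has an infinite $\Pi^0_n$ homogeneous set. A packed $\Pi^0_n$ set may be unable to omit even one color. This answers \cite[Question 8.1]{Flood} negatively.

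\begin{theorem}\label{thm.pi}
For each $n\geq2$, each $k$, and each computable order function $\phi$, there is a computable $k$-coloring of $[\N]^n$ that uses all $k$ colors on every packed $\Pi^0_n$ set.
\end{theorem}
\begin{proof}
Fix a relation $R\leq_T\emptyset^{(n-2)}$ such that the sets
\[
A_j=\{x:R(j,x,s)\text{ holds for infinitely many }s\},\qquad j\in\N,
\]
are all the $\Pi^0_n$ sets. Let $t_j(x,z)$ be the largest $s\leq z$ with $R(j,x,s)$, or $0$ if there is none. As $z\to\infty$, this tends to infinity if $x\in A_j$, and it is bounded otherwise.

For each $i$ and $z$, define $g(x,z)$ for $x\in I_i$ as follows. Consider $j=1,2,\dots$ in turn, for as long as $I_i$ has at least $k$ uncolored elements. At step $j$, take the $k$ uncolored elements with the largest values of $t_j(\cdot,z)$, breaking ties by size, and give them the colors $1,\dots,k$. Give the color $1$ to the elements left over.

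Then $g\leq_T\emptyset^{(n-2)}$. By $n-2$ applications of the limit lemma, there is a computable $f$ with values in $\{1,\dots,k\}$ such that
\[
g(x,z)=\lim_{s_1}\cdots\lim_{s_{n-2}}f(x,z,s_1,\dots,s_{n-2}).
\]
Regard $f$ as a coloring of increasing $n$-tuples.

Suppose that $A_j$ is packed. By Lemma \ref{lemma.intervals}, there is an $i$ with $|A_j\cap I_i|\geq jk$. Choose $z\in A_j$ beyond $I_i$, and so large that $t_j(\cdot,z)$ is greater on every element of $A_j\cap I_i$ than on any other element of $I_i$. At step $j$, at least $k$ elements of $A_j\cap I_i$ are uncolored. So the elements chosen at that step belong to $A_j$, and every color has the form $g(x,z)$ with $x\in A_j\cap I_i$. For each such $x$, choosing large enough $s_1<\dots<s_{n-2}$ from $A_j$ in succession gives $f(x,z,s_1,\dots,s_{n-2})=g(x,z)$.
\end{proof}

\subsection{A limit on the growth of $\phi$}
Finally, we show that the number $q=k-2^{n-1}+1$ in Theorem \ref{thm.phi} also bounds the possible growth rates from above. For a coloring $g$ of $[\N]^n$, let $h_g(w)$ be the size of the largest homogeneous subset of $\{1,\dots,w\}$.

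\begin{theorem}\label{thm.limit}
Let $n\geq2$, $k>2^{n-1}$ and $q=k-2^{n-1}+1$. Suppose that $\phi(w)-h_g(w)\to\infty$ for some $q$-coloring $g$ of $[\N]^n$. Then some $k$-coloring of $[\N]^n$ uses more than $2^{n-1}$ colors on every packed set.
\end{theorem}
\begin{proof}
Choose a strictly increasing $G$ such that $\phi(w)\geq h_g(w)+x+n$ whenever $w>G(x)$. For $X=\{x_1<\dots<x_n\}$, let $P(X)=\{j<n:x_{j+1}>G(x_j)\}$. Let $f(X)=g(X)$ if $P(X)$ is empty, and let $f(X)=P(X)$ otherwise. This coloring has $q+2^{n-1}-1=k$ colors.

Let $A$ be packed, and suppose that $w>G(1)$ and $|A\cap\{1,\dots,w\}|\geq\phi(w)$. Take $x$ with $G(x)<w\leq G(x+1)$, and let $Y=A\cap(x,w]$. For $y<z$ in $Y$ we have $z\leq G(y)$, so $f$ agrees with $g$ on $[Y]^n$. Also $|Y|\geq h_g(w)+n$, so $f$ uses two of the colors of $g$ on $Y$.

There are such sets $Y$ with arbitrarily large minimum, and each has at least $n$ elements. By drawing points from widely separated ones, we obtain every nonempty value of $P$. So $f$ uses at least $2^{n-1}+1$ colors on $A$.
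\end{proof}

\begin{corollary}\label{cor.log}
For each $n\geq3$ there is a constant $D$ with the following property. If $k\geq2^{n-1}+3$ and $\phi(w)\geq D\log_{n-1}w$ for all large $w$, then some $k$-coloring of $[\N]^n$ uses more than $2^{n-1}$ colors on every packed set.
\end{corollary}
\begin{proof}
By the stepping-up bound \cite[Theorem 26.3]{EHMR}, there is a constant $d$ such that for all large $w$, some $4$-coloring of $[\{1,\dots,w\}]^n$ has no homogeneous set of size greater than $d\log_{n-1}w$. Use such a coloring on each interval $\{w:2^i\leq\log_{n-1}w<2^{i+1}\}$, and color the remaining sets arbitrarily. The resulting $4$-coloring $g$ has $h_g(w)\leq4d\log_{n-1}w+O(1)$. Since $q\geq4$, Theorem \ref{thm.limit} applies with $D=5d$.
\end{proof}

\section{Summary of results}\label{sect.summary}

We first collect the results in computability theory.

\begin{theorem}
Let $n\geq2$ and $k>\ell\geq2^{n-1}$.
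\begin{enumerate}
\item If $\ell\geq b_n$ and $C$ is not computable, then every computable instance of $\PRT^n_{k,\ell}$ has a solution that does not compute $C$.
\item If $\ell<b_n$, then for some computable instance every solution computes $\emptyset'$.
\item Some computable instance has no $\Pi^0_n$ solution.
\item For arbitrary colorings and a computable order function that is slow for $n$, statements (1) and (2) hold with $a_n$ in place of $b_n$.
\item Let $n=2$ and $\ell\geq3$, and let $\phi$ be a computable order function. Call $C$ \emph{encodable} if there is a $k$-coloring for which every packed set with at most $\ell$ colors computes $C$. If $\liminf_w\phi(w)/\log w=0$, then only the computable sets are encodable. Otherwise every set is encodable.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{thm.cone}. For (2), use the coloring from Theorem \ref{thm.reversal} with a computable injection $e$ whose range is $\emptyset'$. Part (3) follows from Theorem \ref{thm.pi}. Part (4) follows from Theorems \ref{thm.strong} and \ref{thm.an}, after merging colors. For (5), the bound $q^{qm}\rightarrow(m)^2_q$ for $q\geq2$ shows that $\phi$ is slow for $2$ when the lower limit is $0$. Now apply Theorems \ref{thm.strong} and \ref{thm.code}.
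\end{proof}

In reverse mathematics we have the following classification, which contains Theorem \ref{thm.main}.

\begin{theorem}
Let $n\geq2$ and $k>\ell$. Over $\RCA$,
\begin{enumerate}
\item if $2^{n-1}\leq\ell<b_n$, then $\PRT^n_{k,\ell}$ is equivalent to $\ACA$, and
\item if $\ell\geq b_n$, then $\PRT^n_{k,\ell}$ is strictly weaker than $\ACA$ and does not follow from $\WKL$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Section 5]{Flood}, $\ACA$ proves $\PRT^n_{k,\ell}$ whenever $\ell\geq2^{n-1}$. Together with Theorem \ref{thm.reversal}, this gives (1). The implication is strict in (2) by Corollary \ref{cor.model}. Finally, $\WKL$ has an $\omega$-model consisting of $\Delta^0_2$ sets, and $\PRT^n_{k,\ell}$ fails in this model by Theorem \ref{thm.pi}.
\end{proof}

\section{Further questions}\label{sect.questions}

Our results on the growth of $\phi$ leave a gap of one color. For $n\geq3$, Theorem \ref{thm.phi} refers to $q+1$ colors, while Theorem \ref{thm.limit} refers to $q$.

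\begin{question}
For $n\geq3$, can $q+1$ be replaced by $q$ in Theorem \ref{thm.phi}, perhaps at the cost of a factor $1-o(1)$ in $\phi$?
\end{question}

Corollary \ref{cor.log} settles the order of growth in \cite[Question 8.7]{Flood} for $k\geq2^{n-1}+3$, but not the best constant. We have not settled the cases $k=2^{n-1}+1$ and $k=2^{n-1}+2$. Theorems \ref{thm.phi} and \ref{thm.limit} tie these to the growth of the hypergraph Ramsey numbers for two and three colors.

Allowing more colors might increase the density of solutions as well as lower their complexity. The next question is close to a problem of Conlon, Fox and R\"odl \cite{CFR} about finite sets that receive few colors.

\begin{question}
Is there an $\ell$ such that every coloring of $[\N]^3$ uses at most $\ell$ colors on a set that is packed for $(\log w)^\varepsilon$, for some $\varepsilon>0$?
\end{question}

Finally, there is room between Theorem \ref{thm.pi} and Flood's $\Delta^0_{n+1}$ upper bound.

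\begin{question}
Does every computable instance of $\PRT^n_{k,2^{n-1}}$ have a solution that is a Boolean combination of $\Sigma^0_n$ sets?
\end{question}

\end{document}
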